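\documentclass{article}

\usepackage{amsthm,amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ol}{\overline}

\title{Beyond Mader's bound for graphs with larger connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $\ell\ge k\ge2$, let $a$ be the least integer such that $\lceil \ell/q\rceil+(q-1)a\ge k$ for all positive integers $q$. We prove that for any tree $T$ of order $m$, every $\ell$-connected graph $G$ with minimum degree at least $k+a+m-1$ contains a subtree $T'\cong T$ such that $G-V(T')$ is $k$-connected. The case $\ell=k$ is Mader's conjecture, recently proved by Liu and Ning. As $\ell$ grows, the bound falls from $\lfloor 3k/2\rfloor+m-1$ to $k+m$, which it reaches when $\ell>k^2/4$. It is sharp for $\ell<3k/2$ and for $\ell>k^2/4$. The same bound holds for trees avoiding a prescribed $k$-connected subgraph of order at least $\ell$, and in this form it is sharp for all $k$ and $\ell$.
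\end{abstract}

\section{Introduction}

All graphs are finite and simple, and terms that we do not define can be found in \cite{bondy}. The vertex set and the minimum degree of a graph $G$ are written $V(G)$ and $\delta(G)$. A graph is \textit{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. A \textit{copy} of a tree $T$ is a subgraph isomorphic to $T$, not necessarily induced.

The study of deletions that keep a graph $k$-connected goes back to the following theorem.

\begin{theorem}[Chartrand, Kaugars and Lick \cite{ckl}]
If $k\ge2$ and $G$ is $k$-connected with $\delta(G)\ge\lfloor\frac{3k}{2}\rfloor$, then $G-v$ is $k$-connected for some vertex $v$.
\end{theorem}

Fujita and Kawarabayashi \cite{fk} asked for a version in which a connected subgraph of order $m$ is deleted. Mader \cite{mader1} showed that minimum degree $\lfloor\frac{3k}{2}\rfloor+m-1$ allows one to delete a path of order $m$, and conjectured that the path can be replaced by any prescribed tree of order $m$. The case $k=1$ is a theorem of Diwan and Tholiya \cite{dt}. Hong and Liu settled the next two cases, in which the bound equals $k+m$.

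\begin{theorem}[Hong and Liu \cite{hl}]\label{thm-hl}
Let $k\in\{2,3\}$ and let $T$ be a tree of order $m$. If $G$ is $k$-connected and $\delta(G)\ge k+m$, then $G-V(T')$ is $k$-connected for some copy $T'$ of $T$.
\end{theorem}

For general $k$, Mader \cite{mader2} obtained the bound $2(k-1+m)^2+m-1$, and Liu, Ying and Hong \cite{lyh} reduced it to $3k+4m-6$. The conjecture has now been proved, by means of an extension of the Erd\H{o}s--S\'os theorem.

\begin{theorem}[Liu and Ning \cite{ln}]\label{thm-ln}
Let $k\ge2$ and let $T$ be a tree of order $m$. If $G$ is $k$-connected and $\delta(G)\ge\lfloor\frac{3k}{2}\rfloor+m-1$, then $G-V(T')$ is $k$-connected for some copy $T'$ of $T$.
\end{theorem}

Liu and Ning also showed that $T'$ can avoid a prescribed $k$-connected subgraph whenever some copy of $T$ does, and that the bound cannot be lowered in the class of all $k$-connected graphs. Smaller bounds are known for triangle-free graphs \cite{ln} and for bipartite graphs \cite{wei}.

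In this paper, we show how the bound decreases when $G$ has more connectivity than is to be kept. For $\ell\ge k\ge2$, let $a(k,\ell)$ be the least integer $a$ such that
\begin{equation}\label{eq-a}
\lceil \ell/q\rceil+(q-1)a\ge k\quad\mbox{for every integer }q\ge1.
\end{equation}
We prove in Theorem \ref{thm-main} that, for $\ell$-connected graphs, the degree condition of Theorem \ref{thm-ln} can be replaced by
\[
\delta(G)\ge k+a(k,\ell)+m-1 .
\]
Here $a(k,\ell)=k-\lceil\ell/2\rceil$ for $\ell<3k/2$, so the case $\ell=k$ is Theorem \ref{thm-ln}, and the bound is strictly smaller whenever $k\ge4$ and $\ell\ge k+2$. In general $a(k,\ell)\le\lceil k^2/(2\ell)\rceil$, and $a(k,\ell)=1$ for $\ell>k^2/4$. Thus the bound $k+m$ of Theorem \ref{thm-hl} holds for every $k$ once the connectivity exceeds $k^2/4$, which is automatic for $k\le3$.

Theorem \ref{thm-base} gives the same bound for trees avoiding a prescribed subgraph. In Section 4 we show that this version is best possible for all $k$ and $\ell$ and every tree of order at least $\ell$. With no prescribed subgraph, we show that the bound is best possible for $\ell<3k/2$ and for $\ell>k^2/4$; we do not determine the optimal bound between these ranges.

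The proof of Theorem \ref{thm-main} uses neither Theorem \ref{thm-ln} nor the Erd\H{o}s--S\'os theorem. We construct a family of vertex sets, independent of $T$, such that any copy of $T$ meeting all of them can be deleted, and then we meet them greedily. The family is a bramble in the sense of Seymour and Thomas \cite{st}, with a stronger touching property. The counting of neighborhoods is of the kind used for fragments by Mader \cite{mader1}, and bounding a transversal by uncrossing to a disjoint family is a standard idea in connectivity augmentation; see Frank \cite{frank} and Jord\'an \cite{jordan}.

We end this section with notation for a set $A\subseteq V(G)$. Let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and put
\[
N[A]=A\cup N(A),\qquad \ol A=V(G)\setminus N[A],\qquad b(A)=|N(A)|.
\]
Note that $C\subseteq\ol A$ if and only if $A\subseteq\ol C$. Two nonempty sets $A$ and $C$ are \textit{comparable} if $A\subseteq N[C]$ or $C\subseteq N[A]$. In particular, they are not comparable if $C\subseteq\ol A$.

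\section{Preliminaries}

We begin with a lemma on re-embedding a tree, which is needed only for Theorem \ref{thm-base}.

\begin{lemma}[Hong and Liu {\cite[Lemma 3.2]{hl}}]\label{lem-hl}
Let $T$ be a tree of order $m$ and let $\delta(G)\ge\delta\ge m$. Suppose that $V(G)$ is the disjoint union of $B$, $H$ and $V(T_1)$, where $T_1$ is a copy of $T$. Then at least one of the following holds.

(a) No edge joins $H$ to $V(T_1)$.

(b) Every vertex outside $B$ has at most $\delta-m$ neighbors in $B$.

(c) Some $v\notin B$ has at least $\delta-m+1$ neighbors in $B$, and $G-B-v$ contains a copy of $T$.
\end{lemma}

Next we verify the values of $a(k,\ell)$ quoted above.

\begin{lemma}\label{lem-a}
Let $\ell\ge k\ge2$.

(a) $1\le a(k,\ell)\le\lceil k^2/(2\ell)\rceil$.

(b) If $\ell<3k/2$, then $a(k,\ell)=k-\lceil\ell/2\rceil$.

(c) $a(k,\ell)=1$ if and only if $\ell>k^2/4$.
\end{lemma}

\begin{proof}
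The case $q=1$ of \eqref{eq-a} always holds, and the case $q=\ell$ forces $a\ge1$. For $q\ge2$, the inequality $(k-\ell/q)\,\ell/q\le k^2/4$ gives
\[
\frac{k-\ell/q}{q-1}\le\frac{qk^2}{4(q-1)\ell}\le\frac{k^2}{2\ell}.
\]
This proves (a). For (b), put $a=k-\lceil\ell/2\rceil$, the least value allowed by $q=2$. Since $k\ge(2\ell+1)/3$, we have $a\ge(\ell-1)/6$. Hence for $q\ge3$,
\[
\lceil\ell/2\rceil-\lceil\ell/q\rceil<\frac{\ell+1}{2}-\frac{\ell-1}{q}=1+\frac{(\ell-1)(q-2)}{2q}\le1+(q-2)a .
\]
So $\lceil\ell/q\rceil+(q-1)a\ge\lceil\ell/2\rceil+a=k$. Finally, \eqref{eq-a} with $a=1$ says that $\ell>q(k-q)$ for all $q\ge1$, which gives (c).
\end{proof}

For the rest of this section, fix a graph $G$ and an integer $d\le\delta(G)$, so that
\begin{equation}\label{eq-deg}
b(A)+|A|=|N[A]|\ge d+1\quad\mbox{for every nonempty }A\subseteq V(G).
\end{equation}
Fix also a family $\cF$ of nonempty subsets of $V(G)$ that is closed under taking nonempty subsets. A set $A$ is \textit{thin} if $A\in\cF$ and $b(A)\le d$. A thin set $C$ \textit{controls} a thin set $D$ if
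\[
b(C)\le b(D),\quad\mbox{and}\quad C\subseteq D\ \mbox{ or }\ C\subseteq\ol D .
\]
A family $\cC$ of thin sets is \textit{ordered} if for all $A,C\in\cC$,
\begin{equation}\label{eq-ord}
|N[A]|\le|N[C]|\quad\mbox{implies}\quad A\subseteq N[C].
\end{equation}
Any two members of an ordered family are comparable.

\begin{lemma}\label{lem-inside}
Let $\cC$ be an ordered family and let $A_1,A_2\in\cC$, possibly equal. Let $E$ be a nonempty subset of $A_1\cap A_2$ such that $r=|N[A_1]\cap N[A_2]|-|E|\le d$. Then $E$ is thin, $b(E)\le r$, and every member of $\cC$ that controls $E$ is contained in $E$.
\end{lemma}

\begin{proof}
Let $M=N[A_1]\cap N[A_2]$. The first two assertions follow from $N[E]\subseteq M$. Suppose that $C\in\cC$ controls $E$ and $C\subseteq\ol E$. Then neither $A_1$ nor $A_2$ is contained in $N[C]$, so $C\subseteq M$ by comparability. As $C$ and $N[E]$ are disjoint, $r\ge b(E)+|C|\ge b(C)+|C|\ge d+1$, a contradiction.
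\end{proof}

The following lemma is the main tool of the paper.

\begin{lemma}\label{lem-family}
There is an ordered family $\cC$ such that every thin set is controlled by a member of $\cC$.
\end{lemma}

\begin{proof}
For $A,D\subseteq V(G)$, define
\[
f(D,A)=|N[D]\setminus A|-|D\setminus N[A]|=b(D)+|D\cap N[A]|-|A\cap N[D]|.
\]
Since $N[D\setminus N[A]]\subseteq N[D]\setminus A$, we have
\begin{equation}\label{eq-f}
b(D\setminus N[A])\le f(D,A)\quad\mbox{and}\quad f(D,A)+f(A,D)=b(A)+b(D).
\end{equation}

Relative to an ordered family, call a thin set \textit{controlled} if some member controls it. Call a thin set $A$ \textit{primary} if every thin set $D$ with $b(D)<b(A)$ is controlled, and no member $C$ with $b(C)<b(A)$ controls $A$. Let $\cC$ be maximal among the ordered families all of whose members are primary; the empty family is one such family.

Suppose that some thin set is not controlled. Let $\beta$ be the least value of $b$ on such sets, and call the uncontrolled thin sets $D$ with $b(D)=\beta$ \textit{candidates}. A candidate is primary, and it is not a member, since each member controls itself. Every member $A$ has $b(A)\le\beta$, because it is primary. So after adding a candidate to $\cC$, all members are still primary. We obtain a contradiction by finding a candidate whose addition keeps the family ordered.

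\medskip
\noindent\textbf{Claim 1.} Let $A,D$ be thin sets with $D\not\subseteq N[A]$ and $f(D,A)\le d$. Suppose that $C\in\cC$ is comparable with $D$ and controls $D\setminus N[A]$. Then one of the following holds.

(i) $C\subseteq\ol A$ and $b(C)\le f(D,A)$.

(ii) $D\not\subseteq N[C]$, the set $C\cap A$ is thin with $b(C\cap A)\le f(D,A)$, and every member that controls $C\cap A$ is contained in $A$.

\medskip
Put $E=D\setminus N[A]$. If $C\subseteq E$, then (i) holds by \eqref{eq-f}. Otherwise $C\subseteq\ol E$. Then $D\not\subseteq N[C]$, and so $C\subseteq N[D]$. Thus $N[E]$ and $C\setminus A$ are disjoint subsets of $N[D]\setminus A$, which gives
\[
d\ge f(D,A)\ge b(E)+|C\setminus A|\ge b(C)+|C\setminus A|=|N[C]|-|C\cap A|.
\]
By \eqref{eq-deg}, $C\cap A\ne\emptyset$. Now (ii) follows from Lemma \ref{lem-inside} with $A_1=A_2=C$. Claim 1 is proved.

\medskip
\noindent\textbf{Claim 2.} Let $A$ be primary and let $D$ be a thin set with $D\not\subseteq N[A]$. If $D$ is comparable with every member $C$ such that $b(C)<b(A)$, then $f(D,A)\ge b(A)$.

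\medskip
Suppose that $f(D,A)<b(A)$. By \eqref{eq-f}, $D\setminus N[A]$ is controlled by a member $C$, and $b(C)<b(A)$. Apply Claim 1. In case (i), $C$ controls $A$. In case (ii), $b(C\cap A)<b(A)$, so a member $C'$ controls $C\cap A$; then $C'\subseteq A$ and $b(C')<b(A)$. In both cases $A$ is not primary. Claim 2 is proved.

\medskip
\noindent\textbf{Claim 3.} If a candidate $D$ fails to be comparable with some member, then there are $A,C\in\cC$ such that $D\not\subseteq N[A]$, $|N[C]|\le|N[A]|$, and $C$ contains a candidate.

\medskip
Choose a member $A$ not comparable with $D$ such that $b(A)$ is as small as possible. By Claim 2 and \eqref{eq-f}, $f(A,D)\le b(D)=\beta$. So the nonempty set $A\setminus N[D]$ satisfies $b(A\setminus N[D])\le\beta$. If it is not controlled, then it is a candidate and we take $C=A$. Otherwise, let a member $C$ control it, and apply Claim 1 with $A$ and $D$ interchanged. Case (i) is impossible, as $C$ would control $D$. In case (ii), $A\not\subseteq N[C]$, so $|N[C]|<|N[A]|$ by \eqref{eq-ord}. Moreover, $b(C\cap D)\le\beta$, and a member controlling $C\cap D$ would lie in $D$ and control $D$. Hence $C\cap D$ is a candidate. Claim 3 is proved.

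\medskip
Suppose that no candidate is comparable with all members. By Claim 3, some member $C_0$ contains a candidate $D$. Choose $C_0$ with $|N[C_0]|$ as small as possible, and apply Claim 3 to $D$. Then $C_0\not\subseteq N[A]$, so $|N[C_0]|>|N[A]|\ge|N[C]|$, contrary to the choice of $C_0$.

Hence some candidate $D$ is comparable with all members. Let $A,C\in\cC\cup\{D\}$ with $A\not\subseteq N[C]$. Then $C\subseteq N[A]$, and Claim 2, applied to the primary set $C$ and the thin set $A$, gives
\[
b(C)\le f(A,C)=|N[A]|-|C|-|A\setminus N[C]|<|N[A]|-|C|.
\]
Thus $|N[C]|<|N[A]|$. So $\cC\cup\{D\}$ is ordered, contrary to the maximality of $\cC$.
\end{proof}

Combining the last two lemmas, we obtain the form that will be used below.

\begin{coro}\label{cor-family}
The family $\cC$ of Lemma \ref{lem-family} has the following properties.

(a) If $A\in\cC$, $X\subseteq V(G)$ and $r=b(A)+|A\cap X|\le d$, then $A\setminus X$ contains a member $C$ with $b(C)\le r$.

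(b) If $A_1,A_2\in\cC$ intersect and $r=|N[A_1]\cap N[A_2]|-|A_1\cap A_2|\le d$, then $A_1\cap A_2$ contains a member $C$ with $b(C)\le r$.
\end{coro}

\begin{proof}
In (a), let $E=A\setminus X$, which is nonempty by \eqref{eq-deg}, and let $A_1=A_2=A$. In (b), let $E=A_1\cap A_2$. By Lemma \ref{lem-inside}, $E$ is thin, and a member controlling $E$ is as required.
\end{proof}

\section{$\ell$-connected graphs}

In this section, we prove the two degree bounds. Let $\ell\ge k\ge2$ and $m\ge1$, and put
\[
a=a(k,\ell),\qquad \tau=k+m,\qquad d=k+a+m-1 .
\]
By Lemma \ref{lem-a}, $\tau\le d$. Let $G$ be an $\ell$-connected graph with $\delta(G)\ge d$, and write $V=V(G)$. A set $B\subsetneq V$ is a \textit{base} if either $B=\emptyset$, or $|B|\ge\ell$ and $G[B]$ cannot be disconnected by deleting fewer than $k$ vertices. For example, a proper subset of $V$ with at least $\ell$ vertices is a base if it induces a $k$-connected or a complete graph.

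Fix a base $B$. If $B\ne\emptyset$, let $\cF$ consist of the nonempty subsets of $V\setminus B$. If $B=\emptyset$, let $\cF$ consist of the nonempty sets $A$ with $|A|\le|\ol A|$. In both cases $\cF$ is closed under taking nonempty subsets. Let $\cC$ be given by Lemma \ref{lem-family}, and define
\[
w(C)=\tau-b(C),\qquad \cC^*=\{C\in\cC\mid w(C)\ge1\}.
\]
The first lemma reduces our problem to meeting the members of $\cC^*$.

\begin{lemma}\label{lem-hit}
If a set $W\subseteq V\setminus B$ of $m$ vertices meets every member of $\cC^*$, then $G-W$ is $k$-connected.
\end{lemma}

\begin{proof}
The graph $G-W$ has at least $d+1-m\ge k+1$ vertices. Suppose that $G-W-S$ is disconnected, where $|S|<k$. If $B\ne\emptyset$, then $B\setminus S$ lies in one component, and we let $D$ be the vertex set of another component. If $B=\emptyset$, let $D$ be the vertex set of a smallest component. Then $D\in\cF$ and $b(D)\le k-1+|W\cap N(D)|<\tau$. Let $C\in\cC$ control $D$. Since $C\cap N(D)=\emptyset$,
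\[
b(C)+|C\cap W|\le k-1+|W\cap N(D)|+|W\cap C|\le k-1+m<\tau .
\]
By Corollary \ref{cor-family}(a), $C\setminus W$ contains a member of $\cC^*$, a contradiction.
\end{proof}

The connectivity of $G$ enters only through the next lemma, which is also the source of condition \eqref{eq-a}.

\begin{lemma}\label{lem-pack}
If $Q_1,\ldots,Q_q\in\cC$ are pairwise disjoint, then $\sum_{i=1}^q w(Q_i)\le m$.
\end{lemma}

\begin{proof}
We may assume that $q\ge1$ and $|Q_1|\ge\cdots\ge|Q_q|$. Put
\[
U=Q_1\cup\cdots\cup Q_q,\qquad t_i=d+1-b(Q_i),\qquad s=d+1-\sum_{i=1}^q t_i .
\]
Then $t_i\le|Q_i|$ by \eqref{eq-deg}. It suffices to prove that $qs\ge\ell$, for then \eqref{eq-a} gives
\[
\sum_{i=1}^q w(Q_i)=\sum_{i=1}^q(t_i-a)=k+m-s-(q-1)a\le m .
\]

Let $i\ne j$. If $|N(Q_i)\cap Q_j|<t_j$, then by Corollary \ref{cor-family}(a) the set $Q_j\setminus N(Q_i)$ contains a member of $\cC$. This member lies in $\ol{Q_i}$ and so is not comparable with $Q_i$, which is impossible. Hence $|N(Q_i)\cap Q_j|\ge t_j$, and
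\begin{equation}\label{eq-s}
|N(Q_i)\setminus U|\le b(Q_i)-\sum_{j\ne i}t_j=s\quad\mbox{for every }i.
\end{equation}
In particular, $b(U)\le qs$. We consider two cases.

\medskip
\noindent\textbf{Case 1.} $\ol U\ne\emptyset$ or $B\ne\emptyset$.

Either $N(U)$ is a vertex cut of $G$, or $N(U)$ contains the nonempty base $B$. So $\ell\le b(U)\le qs$.

\medskip
\noindent\textbf{Case 2.} $\ol U=\emptyset$ and $B=\emptyset$.

Now $|\ol{Q_i}|\ge|Q_i|>0$ for all $i$, so $q\ge2$. Let $Z=\ol{Q_1}$. We first show that $Z\cap U=\emptyset$. If $v\in Z\cap Q_j$, then $Q_1\subseteq N[Q_j]$ by comparability, while $N[\{v\}]\subseteq N[Q_j]\setminus Q_1$. Hence $|N[\{v\}]|\le b(Q_j)+|Q_j|-|Q_1|\le d$, contrary to \eqref{eq-deg}.

Since $\ol U=\emptyset$, every vertex of $Z$ lies in at least one of $N(Q_2),\ldots,N(Q_q)$. Choose $v\in Z$ lying in as few of these sets as possible, say in $\mu\ge1$ of them. By \eqref{eq-s}, $\mu|Z|\le(q-1)s$. The set $N[\{v\}]$ misses $Q_1$ and all but $\mu$ of the sets $Q_2,\ldots,Q_q$. As $|V\setminus Q_1|=|Z|+b(Q_1)$, we obtain
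\[
d+1\le|Z|+b(Q_1)-\sum_{i=2}^q|Q_i|+\mu|Q_2| .
\]
Using $|Q_2|\le|Q_1|\le|Z|$, it follows that
\[
t_1+\sum_{i=3}^q t_i\le t_1+\sum_{i=3}^q|Q_i|\le|Z|+(\mu-1)|Q_2|\le\mu|Z|\le(q-1)s .
\]
Finally, $N(Q_2)$ is a vertex cut, so $\ell\le b(Q_2)=s+\sum_{i\ne2}t_i\le qs$.
\end{proof}

To apply Lemma \ref{lem-pack}, we need a way to merge intersecting members.

\begin{lemma}\label{lem-merge}
Suppose that $A_1,A_2\in\cC^*$ intersect and that $A_1\cap A_2$ contains no member of $\cC^*$. Then $A_1\cup A_2$ contains a member $C$ of $\cC^*$ with $w(C)\ge w(A_1)+w(A_2)$.
\end{lemma}

\begin{proof}
Let $U=A_1\cup A_2$ and $r=|N[A_1]\cap N[A_2]|-|A_1\cap A_2|$. By Corollary \ref{cor-family}(b), $r\ge\tau$. By inclusion--exclusion,
\[
b(U)=b(A_1)+b(A_2)-r\le\tau-w(A_1)-w(A_2).
\]
So it suffices to find $C\in\cC$ with $C\subseteq U$ and $b(C)\le b(U)$. No member of $\cC$ lies in $\ol U$, since it would not be comparable with $A_1$. Hence if $U\in\cF$, a member controlling $U$ is as required.

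We may therefore assume that $B=\emptyset$ and $|\ol U|<|U|$. Then $|\ol{A_i}|\ge(|V|-b(A_i))/2$ for $i=1,2$. If $\ol U=\ol{A_1}\cap\ol{A_2}$ were empty, we would have
\[
r<|V|-|\ol{A_1}|-|\ol{A_2}|\le\frac{b(A_1)+b(A_2)}{2}<\tau .
\]
So $\ol U\ne\emptyset$. Since $N[\ol U]$ misses $U$, we have $\ol U\in\cF$ and $N(\ol U)\subseteq N(U)$. Thus $\ol U$ is thin and is controlled by some $A\in\cC$. As $A\not\subseteq\ol U$, the set $A$ misses $N[\ol U]$, and so $A\setminus U\subseteq N(U)\setminus N(\ol U)$. Hence
\[
b(A)+|A\setminus U|\le b(\ol U)+|N(U)\setminus N(\ol U)|=b(U).
\]
Corollary \ref{cor-family}(a) with $X=V\setminus U$ gives the required member.
\end{proof}

We can now embed the tree one vertex at a time.

\begin{lemma}\label{lem-embed}
Suppose that $\delta(G-B)\ge m-1$. Then there is a vertex $v_1\notin B$ such that, for every tree $T$ of order $m$ and every $x_1\in V(T)$, the graph $G-B$ contains a copy $T'$ of $T$ in which $v_1$ corresponds to $x_1$ and for which $G-V(T')$ is $k$-connected.
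\end{lemma}

\begin{proof}
List $V(T)$ as $x_1,\ldots,x_m$ so that each $x_i$ with $i\ge2$ has exactly one earlier neighbor $x_{p(i)}$. We choose their images $v_1,\ldots,v_m$ in turn, writing $W_i=\{v_1,\ldots,v_i\}$ and $W_0=\emptyset$.

Suppose first that some member of $\cC^*$ misses $W_{i-1}$. Choose such a member $A_i$ with $|N[A_i]|$ as small as possible, and then with $|A_i|$ as small as possible. No proper subset of $A_i$ belongs to $\cC^*$. We will choose $v_i$ in $A_i$, arbitrarily if $i=1$. For $h<i$, the set $A_i$ also misses $W_{h-1}$, so $A_h$ is defined and $|N[A_h]|\le|N[A_i]|$. By \eqref{eq-ord}, $v_h\in A_h\subseteq N[A_i]$. Thus every vertex of $W_{i-1}$ has a neighbor in $A_i$, and for $i\ge2$ we take $v_i\in A_i$ adjacent to $v_{p(i)}$.

Suppose next that $W_{i-1}$ meets every member of $\cC^*$. Then let $v_i$ be any vertex of $G-B-W_{i-1}$, adjacent to $v_{p(i)}$ if $i\ge2$. Such a vertex exists because $\delta(G-B)\ge m-1$.

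This gives a copy of $T$ in $G-B$, and the choice of $v_1$ does not depend on $T$. Let $\nu_i$ be the maximum of $\sum_{Q\in\cQ}w(Q)$ over all families $\cQ$, possibly empty, of pairwise disjoint members of $\cC^*$ that miss $W_i$. Then $\nu_0\ge\nu_1\ge\cdots\ge\nu_m\ge0$, and $\nu_i=0$ exactly when $W_i$ meets every member of $\cC^*$.

\medskip
\noindent\textbf{Claim.} If $\nu_{i-1}>0$, then $\nu_i<\nu_{i-1}$.

\medskip
Let $\cQ$ attain $\nu_i$. Consider the pairs $(C,\cQ')$ with $C\in\cC^*$ and $\cQ'\subseteq\cQ$ such that
\[
C\subseteq A_i\cup\bigcup_{Q\in\cQ'}Q\quad\mbox{and}\quad w(C)\ge1+\sum_{Q\in\cQ'}w(Q).
\]
One such pair is $(A_i,\emptyset)$. Choose one with $\cQ'$ maximal. If $C$ meets some $Q\in\cQ\setminus\cQ'$, then $C\cap Q\subseteq A_i\setminus\{v_i\}$, so $C\cap Q$ contains no member of $\cC^*$. Lemma \ref{lem-merge} then yields a pair with second entry $\cQ'\cup\{Q\}$, a contradiction. Hence $\{C\}\cup(\cQ\setminus\cQ')$ consists of pairwise disjoint members of $\cC^*$. They all miss $W_{i-1}$, so $\nu_{i-1}\ge\nu_i+1$. The claim is proved.

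\medskip
By Lemma \ref{lem-pack}, $\nu_0\le m$, and so $\nu_m=0$. By Lemma \ref{lem-hit}, $G-W_m$ is $k$-connected.
\end{proof}

Taking $B=\emptyset$ in Lemma \ref{lem-embed} gives the main theorem.

\begin{theorem}\label{thm-main}
Let $\ell\ge k\ge2$ and let $T$ be a tree of order $m$. Every $\ell$-connected graph $G$ with
\[
\delta(G)\ge k+a(k,\ell)+m-1
\]
contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-connected. Moreover, any prescribed vertex of $T$ can be mapped to a vertex of $G$ that depends only on $G$, $k$, $\ell$ and $m$.
\end{theorem}

Lemma \ref{lem-a} turns this into explicit bounds.

\begin{coro}\label{cor-main}
Let $\ell\ge k\ge2$, let $T$ be a tree of order $m$, and let $G$ be $\ell$-connected. Then $G-V(T')$ is $k$-connected for some copy $T'$ of $T$, provided that one of the following holds.

(a) $\delta(G)\ge k+\lceil k^2/(2\ell)\rceil+m-1$.

(b) $\ell<3k/2$ and $\delta(G)\ge2k-\lceil\ell/2\rceil+m-1$.

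(c) $\ell>k^2/4$ and $\delta(G)\ge k+m$.
\end{coro}

With the help of Lemma \ref{lem-hl}, we can also avoid a base under the weakest possible assumption on $G-B$. The case $\ell=k$ is contained in \cite[Theorem 2.1]{ln}.

\begin{theorem}\label{thm-base}
Let $\ell\ge k\ge2$, let $T$ be a tree of order $m$, and let $G$ be an $\ell$-connected graph with $\delta(G)\ge k+a(k,\ell)+m-1$. If $B$ is a base and $G-B$ contains a copy of $T$, then $G-B$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-connected.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main}, we may assume that $B\ne\emptyset$. After enlarging $B$, we may also assume that it is a maximal base such that $G-B$ contains a copy $T_1$ of $T$. Adding a vertex with at least $k$ neighbors in $B$ creates no vertex cut of $G[B]$ with fewer than $k$ vertices. Hence
\begin{equation}\label{eq-max}
\mbox{if $v\notin B$ has at least $k$ neighbors in $B$, then $G-B-v$ has no copy of $T$.}
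\end{equation}
Let $H=V\setminus(B\cup V(T_1))$. If $H=\emptyset$, then $G-V(T_1)=G[B]$ has at least $d+1-m>k$ vertices and is $k$-connected. So assume that $H\ne\emptyset$.

We show that every vertex outside $B$ has fewer than $k$ neighbors in $B$. Apply Lemma \ref{lem-hl} with $\delta=k+m-1$. Outcome (b) is our assertion, and (c) contradicts \eqref{eq-max}. Suppose that (a) holds. By \eqref{eq-max}, each vertex of $H$ has fewer than $k$ neighbors in $B$, so $\delta(G[H])\ge m-1$ and $G[H]$ contains a copy of $T$. By \eqref{eq-max} again, each vertex of $T_1$ has fewer than $k$ neighbors in $B$, as required.

It follows that $\delta(G-B)\ge m-1$, and Lemma \ref{lem-embed} completes the proof.
\end{proof}

\section{Extremal graphs}

In this section, we test the bound against two constructions. The first shows that Theorem \ref{thm-base} is best possible for all $k$ and $\ell$ and every tree of order $m\ge\ell$.

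\begin{theorem}\label{thm-sharp1}
Let $m\ge\ell\ge k\ge2$. There are an $\ell$-connected graph $G$ with $\delta(G)=k+a(k,\ell)+m-2$ and a base $B$ such that $G-B$ is a complete graph of order greater than $m$, but $G-W$ is not $k$-connected for any set $W$ of $m$ vertices outside $B$.
\end{theorem}

\begin{proof}
Let $a=a(k,\ell)$. Since $a-1$ violates \eqref{eq-a}, there is an integer $q\ge1$ such that $s=\lceil\ell/q\rceil$ satisfies
\begin{equation}\label{eq-q}
s+(q-1)(a-1)\le k-1 .
\end{equation}
Take a clique $Y$ of order $k+a+m-1-s$, so that $|Y|>m\ge\ell$. Since $qs\ge\ell$, we can split $Y$ into sets $Y_1,\ldots,Y_q$, some possibly empty, with $\sum_i\min\{|Y_i|,s\}\ge\ell$. Take a clique $B$ disjoint from $Y$, of order greater than $qs+k+a+m$, and choose disjoint $s$-sets $X_1,\ldots,X_q\subseteq B$. Form $G$ by joining $Y_i$ completely to $X_i$ for each $i$. The two cliques are joined by a matching of size $\ell$, so $G$ is $\ell$-connected. Also $B$ is a base and $\delta(G)=|Y|-1+s=k+a+m-2$.

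Let $W\subseteq Y$ with $|W|=m$. By \eqref{eq-q}, $|Y\setminus W|=k+a-1-s>q(a-1)$. Hence $|Y_i\setminus W|\ge a$ for some $i$. The set $Y_i\setminus W$ has at most $|Y\setminus W|-a+s=k-1$ neighbors in $G-W$, and they separate it from $B\setminus X_i$.
\end{proof}

The second construction needs no base. It adapts the cycles of cliques that are the usual examples for $\ell=k$.

\begin{theorem}\label{thm-sharp2}
Let $\ell\ge k\ge2$ and $m\ge2(\ell-k)+3$. There is an $\ell$-connected graph $G$ with
\[
\delta(G)=\max\{k+1,\,2k-\lceil\ell/2\rceil\}+m-2
\]
such that $G-V(T')$ is not $k$-connected for any star $T'$ of order $m$ in $G$.
\end{theorem}

\begin{proof}
Let $s=\lceil\ell/2\rceil$. If $s\ge k-1$, take the complete graph of order $k+m$. Otherwise, let $M=2k-3s+m-1$, and note that $M\ge s$ because $4s\le2\ell+2$. Take disjoint cliques $C_0,\ldots,C_8$, with indices modulo 9, where $|C_i|=M$ if $3$ divides $i$ and $|C_i|=s$ otherwise. Form $G$ by joining $C_i$ completely to $C_{i+1}$ for each $i$. Every vertex cut contains two of the cliques, so $G$ is $\ell$-connected. Any three consecutive cliques have $2k-s+m-1$ vertices in total, which gives the stated minimum degree.

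Let $W$ be the vertex set of a star of order $m$ centered in $C_i$, and suppose that $G-W$ is $k$-connected. We have $W\subseteq C_{i-1}\cup C_i\cup C_{i+1}$. Choose $j\in\{i+4,i+5\}$ with $|C_j|=s$. The set $C_j\cup(C_i\setminus W)$ separates $C_{j-1}$ from $C_{j+1}$ in $G-W$, so $|C_i\setminus W|\ge k-s>0$. Then $(C_{i-1}\cup C_{i+1})\setminus W$ separates $C_i\setminus W$ from $C_j$, so it has at least $k$ vertices. Thus at least $2k-s$ vertices of $C_{i-1}\cup C_i\cup C_{i+1}$ lie outside $W$. But there are only $2k-s-1$ such vertices, a contradiction.
\end{proof}

By Lemma \ref{lem-a}, Theorem \ref{thm-sharp2} shows that Theorem \ref{thm-main} is best possible for $\ell<3k/2$ and for $\ell>k^2/4$, provided that $m\ge2(\ell-k)+3$. These ranges cover every $\ell\ge k$ when $k\le5$. For $3k/2\le\ell\le k^2/4$, we do not know whether the term $a(k,\ell)$ in Theorem \ref{thm-main} can be replaced by $\max\{1,k-\lceil\ell/2\rceil\}$. By Theorem \ref{thm-sharp1}, no such improvement is possible in Theorem \ref{thm-base}.

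\begin{thebibliography}{99}

\bibitem{bondy} J. A. Bondy and U. S. R. Murty, \textit{Graph Theory}, Graduate Texts in Mathematics 244, Springer, 2008.

\bibitem{ckl} G. Chartrand, A. Kaugars and D. R. Lick, Critically $n$-connected graphs, \textit{Proc. Amer. Math. Soc.} 32 (1972), 63--68.

\bibitem{dt} A. A. Diwan and N. P. Tholiya, Non-separating trees in connected graphs, \textit{Discrete Math.} 309 (2009), 5235--5237.

\bibitem{frank} A. Frank, Augmenting graphs to meet edge-connectivity requirements, \textit{SIAM J. Discrete Math.} 5 (1992), 25--53.

\bibitem{fk} S. Fujita and K. Kawarabayashi, Connectivity keeping edges in graphs with large minimum degree, \textit{J. Combin. Theory Ser. B} 98 (2008), 805--811.

\bibitem{hl} Y. Hong and Q. Liu, Mader's conjecture for graphs with small connectivity, \textit{J. Graph Theory} 101 (2022), 379--388. Numbering as in arXiv:2101.11777.

\bibitem{jordan} T. Jord\'an, On the optimal vertex-connectivity augmentation, \textit{J. Combin. Theory Ser. B} 63 (1995), 8--20.

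\bibitem{ln} Q. Liu and B. Ning, Mader's conjecture on connectivity-keeping trees, arXiv:2612.25870, 2026.

\bibitem{lyh} Q. Liu, K. Ying and Y. Hong, Highly connected triples and Mader's conjecture, \textit{J. Graph Theory} 107 (2024), 478--484.

\bibitem{mader1} W. Mader, Connectivity keeping paths in $k$-connected graphs, \textit{J. Graph Theory} 65 (2010), 61--69.

\bibitem{mader2} W. Mader, Connectivity keeping trees in $k$-connected graphs, \textit{J. Graph Theory} 69 (2012), 324--329.

\bibitem{st} P. D. Seymour and R. Thomas, Graph searching and a min-max theorem for tree-width, \textit{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\bibitem{wei} P. Wei, A proof of the Luo--Tian--Wu conjecture on connectivity-keeping trees, arXiv:2612.29104, 2026.

\end{thebibliography}

\end{document}
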